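\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\begin{center}
{\LARGE\bf Exact two-point functions of boundary\\[4pt] Galilean conformal field theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A wall at $x=0$ reduces the two-dimensional Galilean conformal algebra to one Virasoro algebra, the boundary Galilean conformal algebra (BGCA). Its global part leaves an arbitrary function in the two-point function. In this work the full algebra is used to determine that function, up to the boundary spectrum and the bulk-boundary constants, as a sum of irregular Virasoro blocks $Z_{c,h}(q)$. For every central charge $c\notin(-\infty,1)$ and every non-degenerate weight $h$, we prove that $Z_{c,h}$ is entire and that $\log|Z_{c,h}(q)|\le(4+o(1))\sqrt{|q|}$. The constant $4$ is exact in unitary modules. In the same range we prove that the relativistic block converges in the whole unit disc and tends to $Z_{c,h}$ in the non-relativistic limit. It follows that, in a unitary theory, a field of non-zero rapidity which acts non-trivially on the vacuum is not a tempered distribution in time. We also solve the global Ward identities for any number of points, and obtain the large $c$ block from $AdS_2$.
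\end{abstract}

\section{Introduction}

The Galilean conformal algebra (GCA) is the contraction $t\to t$, $x\to\epsilon x$, $\epsilon\to0$ of the relativistic conformal algebra, and it underlies a non-relativistic version of the AdS/CFT correspondence \cite{BG}. In two dimensions its primary fields carry a dimension $\Delta$ and a rapidity $\xi$. In free space their two- and three-point functions are fixed up to constants \cite{BM}.

A wall changes this. In relativistic boundary conformal field theory (BCFT) the two-point function depends on a cross ratio and is computed by expanding in boundary operators \cite{Cardy}. The gravity dual is a part of AdS that ends on a brane \cite{Tak}. Setare and Kamali \cite{SK1,SK2} studied the non-relativistic limit of this setting, in which only the generators $L_n$ of the GCA survive. From $L_{-1},L_0,L_1$ they obtained
\begin{equation}\label{old}
G=\delta_{\Delta_1,\Delta_2}\,\tau^{-2\Delta_1}\,\chi\Big(\frac{x_1x_2}{\tau^2}\Big)\,e^{2(\xi_1x_1-\xi_2x_2)/\tau},\qquad \tau=t_1-t_2,
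\end{equation}
with $\chi$ arbitrary, and a special family of three-point functions. Their comparison with BCFT and with gravity covers $\xi_i=0$ and constant $\chi$. Later work on the isomorphic Carrollian algebra \cite{BCCA,CCP} mainly concerns a boundary in the other direction, which preserves a different subalgebra. As far as we know, $\chi$ has not been determined.

We will find that $\chi$ is built from a power series $Z_{c,h}(q)$ known in another context. It is the norm of Gaiotto's Whittaker vector \cite{Gai}. Coefficient by coefficient, it is a collision limit of the four-point block \cite{MMM}, and it equals the instanton partition function of pure $SU(2)$ gauge theory \cite{AGT,AFLT,HJS}. Convergence of such series was studied in \cite{ILT,ABT}. The most general result we know is due to Le Floch \cite{LF}: for $c\notin[25,\infty)$ and generic weights, $Z_{c,h}$ is entire and the four-point block has a positive radius of convergence. The expected radius $1$ is left open there, and the excluded half-line contains the central charges of holography. Four-point blocks at real $c$ have also been studied in probabilistic Liouville theory and for loop ensembles \cite{prob}, and our four-point statement may overlap with these works in their ranges of parameters. Growth like $e^{4\sqrt q}$ is suggested by Painlev\'e III asymptotics \cite{ILT,GMS}, but we know of no proof for individual blocks at general $c$.

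In this paper we determine $\chi$ and settle the convergence and growth of the blocks. The two-point function is Eq.~(\ref{main}). For all complex $c\notin(-\infty,1)$ and all non-degenerate $h$, with no further genericity condition, we prove the growth bound (\ref{upper}), the convergence of the relativistic block in the unit disc (\ref{disc}), and the existence of its non-relativistic limit (\ref{limit}). For unitary modules we show that the growth bound is attained, Eq.~(\ref{exact}), and deduce the obstruction (\ref{nogo}) to fields with $\xi\neq0$. The main new step is to estimate the instanton sum only for $c\le1$, where it is governed by a positive logarithmic energy, and to carry the estimate to all other $c$ by the maximum principle.

Section 2 reviews the algebra and its Whittaker vectors. Section 3 derives the correlation functions. Section 4 contains the convergence proofs and the limit from BCFT. Section 5 treats unitary theories, section 6 the gravity side, and section 7 concludes.

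\section{BGCA in 2d}

Put $z=t+\epsilon x$, $\bar z=t-\epsilon x$, and give a relativistic primary $\cO_i$ the weights
\begin{equation}\label{weights}
h_i=\tfrac12(\Delta_i-\xi_i/\epsilon),\qquad \bar h_i=\tfrac12(\Delta_i+\xi_i/\epsilon).
\end{equation}
The wall $z=\bar z$ preserves one Virasoro algebra,
\begin{equation}
[L_m,L_n]=(m-n)L_{m+n}+\frac{c}{12}(m^3-m)\delta_{m+n,0},
\end{equation}
whose central charge we keep fixed. As $\epsilon\to0$ its action becomes \cite{SK2}
\begin{equation}\label{D}
[L_n,\cO]=\cD_n\cO,\qquad
\cD_n=t^{n+1}\partial_t+(n+1)t^n(x\partial_x+\Delta)-n(n+1)\xi xt^{n-1}.
\end{equation}
We allow complex $\Delta$ and $\xi$. The finite form of (\ref{D}) is
\begin{equation}\label{finite}
\cO(t,x)\to f'(t)^{\Delta}\,e^{-\xi xf''(t)/f'(t)}\,\cO\big(f(t),f'(t)x\big).
\end{equation}
In particular, inversion gives the field $\widetilde\cO(s,y)=t^{2\Delta}e^{-2\xi yt}\cO(t,t^2y)$, where $t=-1/s$. By the chain rule,
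\begin{equation}\label{inv}
[L_{-n},\widetilde\cO]=(-1)^{n+1}\cD_n\widetilde\cO,
\end{equation}
with $\cD_n$ written in the variables $(s,y)$.

We make the usual assumptions of radial quantization. The space of states is a direct sum of irreducible highest-weight modules, one for each boundary primary $p$, of weight $h_p$. Each carries the non-degenerate bilinear form in which $L_{-n}$ is the transpose of $L_n$ and $\langle h_p|h_p\rangle=1$. The vacuum obeys $L_n|0\rangle=0=\langle0|L_{-n}$ for $n\ge-1$. The states $\cO(t,x)|0\rangle$ and $\langle0|\widetilde\cO(s,y)$ may be infinite sums over levels, and each component is regular at $t=0$ and $s=0$ respectively.

We write
\begin{equation}
c=1+6Q^2,\qquad Q=b+b^{-1},\qquad h=\tfrac14Q^2-P^2,\qquad \rho_{rs}=rb+sb^{-1}.
\end{equation}
The Verma module is reducible exactly when $2P=\pm\rho_{rs}$ for some integers $r,s\ge1$. Such an $h$ is called degenerate.

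Consider vectors $w_n$, at level $n$ of an irreducible module, which obey
\begin{equation}\label{whit}
L_1w_n=w_{n-1},\qquad L_kw_n=0\quad(k\ge2).
\end{equation}
Then $w_n$ pairs with $L_{-1}^n|h\rangle$ to give $\langle h|w_0\rangle$, and with every other monomial in the $L_{-k}$ to give zero. So $w_0$ determines all $w_n$. For non-degenerate $h$ these pairings do define a solution, because $L_{-k}\mapsto\delta_{k,1}$ is a character of the algebra of negative modes. For degenerate $h$ the Verma module has a singular vector at some level $m\ge1$, and its $L_{-1}^m$ coefficient is non-zero \cite{Ast}. This vector vanishes in the irreducible module, so pairing it with $w_m$ gives $w_0=0$, and there is no non-zero solution.

For non-degenerate $h$ we take $w_0=|h\rangle$ and define, as in \cite{Gai},
\begin{equation}
W(\lambda)=\sum_{n\ge0}\lambda^nw_n,\qquad B_n=\langle w_n|w_n\rangle,\qquad Z_{c,h}(q)=\sum_{n\ge0}B_nq^n .
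\end{equation}
Thus $B_n$ is the diagonal entry of the inverse Gram matrix at $L_{-1}^n$, and
\begin{equation}\label{first}
Z_{c,h}(q)=1+\frac{q}{2h}+\frac{(8h+c)\,q^2}{4h\,(16h^2+(2c-10)h+c)}+\dots
\end{equation}

\section{Correlation functions in the presence of a wall}

We first solve the global Ward identities for $N\ge2$ fields, in the region $t_1>\dots>t_N$, $x_i>0$. Put $t_{ij}=t_i-t_j$ and $\eta_{ij}=x_ix_j/t_{ij}^2$. Let
\[
V_n=\sum_i\big(t_i^{n+1}\partial_{t_i}+(n+1)t_i^nx_i\partial_{x_i}\big),\qquad n=-1,0,1 .
\]
The ratio $x_i/t_{ij}$ is annihilated by $V_{-1}$ and $V_0$, while $V_1(x_i/t_{ij})=x_i$. Hence
\[
G_0=\prod_ix_i^{-\Delta_i}\,\exp\Big(\frac{2\xi_1x_1}{t_{12}}-\sum_{j\ge2}\frac{2\xi_jx_j}{t_{1j}}\Big)
\]
is a nowhere vanishing solution. The general solution is $G_0F$ with $V_nF=0$.

Every $\eta_{ij}$ is annihilated by the three $V_n$. To see that there are no other invariants, put $s_j=x_1/t_{1j}$ and note that
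\[
s_j-s_{j+1}=\big(\eta_{1j}\,\eta_{1,j+1}/\eta_{j,j+1}\big)^{1/2},\qquad 2\le j<N .
\]
Therefore $t_1\in\mathbb R$, $x_1>0$, $s_N>0$ and the $2N-3$ positive numbers $\eta_{1j}$, $\eta_{j,j+1}$ ($j\ge2$) are global coordinates. In these coordinates
\[
V_{-1}=\partial_{t_1},\qquad V_0=t_1\partial_{t_1}+x_1\partial_{x_1},\qquad
V_1=t_1^2\partial_{t_1}+2t_1x_1\partial_{x_1}+x_1\partial_{s_N}.
\]
So $F$ is independent of $t_1,x_1,s_N$, and the complete solution is
\begin{equation}\label{Npt}
G=G_0\;F(\eta_{12},\dots,\eta_{1N};\,\eta_{23},\dots,\eta_{N-1,N}).
\end{equation}
No relation among the dimensions or rapidities is needed. The Kronecker deltas in the two- and three-point functions of \cite{SK2} come from the ansatz used there. The general three-point function contains a function of three variables.

We now use the remaining generators to find $F$ for $N=2$. Let $\Psi(x)=\cO(0,x)|0\rangle$. At $t=0$, Eq.~(\ref{D}) gives
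\begin{equation}
L_0\Psi=(x\partial_x+\Delta)\Psi,\qquad L_1\Psi=-2\xi x\,\Psi,\qquad L_k\Psi=0\quad(k\ge2).
\end{equation}
By the first equation, the component of $\Psi$ at level $n$ of module $p$ is $x^{h_p+n-\Delta}$ times a constant vector. For $\xi\ne0$ the other equations become (\ref{whit}) once this vector is divided by $(-2\xi)^n$. Hence
\begin{equation}\label{boe}
\Psi(x)=\sum_p\mu_p\,x^{h_p-\Delta}\,W_p(-2\xi x),
\end{equation}
with constants $\mu_p$ that vanish for every degenerate $h_p$. For $\xi=0$ each component is a singular vector, so only level zero survives. Then (\ref{boe}) holds with $W_p(0)=|h_p\rangle$, and degenerate weights are allowed.

In the same way, Eq.~(\ref{inv}) shows that $L_0$, $L_{-1}$ and $L_{-k}$ ($k\ge2$) act on $\langle0|\widetilde\cO(0,y)$ from the right as $y\partial_y+\Delta$, $2\xi y$ and $0$. This gives
\begin{equation}\label{bra}
\langle0|\widetilde\cO(0,y)=\sum_p\tilde\mu_p\,y^{h_p-\Delta}\,\langle W_p(2\xi y)| .
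\end{equation}
On the other hand, setting $t_2=0$, $x_2=x$, $x_1=t_1^2y$ in (\ref{Npt}) and sending $t_1\to\infty$, we find
\[
\langle0|\widetilde\cO_1(0,y)\,\cO_2(0,x)|0\rangle=y^{-\Delta_1}x^{-\Delta_2}F(xy).
\]
Pairing (\ref{bra}) with (\ref{boe}) now gives $F$. With $\eta=x_1x_2/\tau^2$, the two-point function is
\begin{equation}\label{main}
\boxed{\;G=\frac{e^{2(\xi_1x_1-\xi_2x_2)/\tau}}{x_1^{\Delta_1}x_2^{\Delta_2}}\sum_p\tilde\mu_{1p}\,\mu_{2p}\;\eta^{h_p}\,Z_{c,h_p}(-4\xi_1\xi_2\,\eta)\;}
\end{equation}
where $Z_{c,h}(0)=1$. For $\Delta_1=\Delta_2=\Delta$, the function $\chi$ in (\ref{old}) is $\eta^{-\Delta}$ times this sum. As in any operator expansion, the spectrum, the constants and the convergence of the sum over $p$ depend on the model. Each term is fixed by symmetry.

We have also found a selection rule: a field with $\xi\neq0$ couples to no degenerate boundary family. In particular it does not couple to the identity, so its one-point function vanishes.

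\section{Convergence of the blocks and the limit from BCFT}

So far $Z_{c,h}$ is a formal series, while $\eta$ ranges over $(0,\infty)$. In this section we fix $c\notin(-\infty,1)$ and a non-degenerate $h$, and estimate $Z_{c,h}$ together with its relativistic parent.

Let $\mathcal F(\zeta)=1+O(\zeta)$ be the Virasoro four-point block with internal weight $h$ and arbitrary complex weights $h_1,\bar h_1,h_2,\bar h_2$ at $\infty,1,\zeta,0$. Write $h_i=Q^2/4-p_i^2$ and $\bar h_i=Q^2/4-\bar p_i^{\,2}$, and define
\begin{gather*}
m_{1,2}=\bar p_1\pm p_1,\qquad m_{3,4}=p_2\pm\bar p_2,\qquad M=\max_f|m_f|,\\
\nu=2\big(\tfrac Q2+\bar p_1\big)\big(\tfrac Q2+p_2\big),\qquad (1-\zeta)^\nu\mathcal F(\zeta)=\sum_nT_n\zeta^n .
\end{gather*}
We use the AGT formulas \cite{AGT}, proved in \cite{AFLT,HJS}. They are the identities of rational functions
\begin{equation}\label{agt}
T_n=\sum_Y\frac{N_Y}{D_Y},\qquad B_n=\sum_Y\frac1{D_Y},
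\end{equation}
where $Y=(Y_1,Y_2)$ runs over the $e^{O(\sqrt n)}$ pairs of Young diagrams with $n$ boxes in total, and
\begin{align*}
N_Y&=\prod_{f=1}^4\prod_{\alpha=1}^2\prod_{(i,j)\in Y_\alpha}\big(P_\alpha+m_f+(i-\tfrac12)b+(j-\tfrac12)b^{-1}\big),\\
D_Y&=\prod_{\alpha,\alpha'=1}^2\prod_{(i,j)\in Y_\alpha}E_{\alpha\alpha'}(Q-E_{\alpha\alpha'}),\\
E_{\alpha\alpha'}&=P_\alpha-P_{\alpha'}-b\,l_{\alpha'}+b^{-1}(a_\alpha+1).
\end{align*}
Here $P_1=-P_2=P$. The arm $a_\alpha$ is the length of row $i$ of $Y_\alpha$ minus $j$, and the leg $l_\alpha$ is the length of column $j$ of $Y_\alpha$ minus $i$. For real $b$ single terms of (\ref{agt}) can be infinite although the sum is finite. We therefore estimate the terms only for imaginary $b$.

Let $b=\ii\beta$ with $\beta$ real and non-zero, and let $\re P\neq0$. Put $e_1=\beta$, $e_2=-1/\beta$ and
\[
\kappa=|e_1|+|e_2|,\quad K=\kappa+2|P|,\quad \delta=\min(\kappa^{-1},|\re P|),\quad \Lambda=\log(1+K/\delta)>1 .
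\]
Each of the $4n$ factors $E$ of $D_Y$ equals $\ii y_E$ if $\alpha=\alpha'$, and $\pm2P+\ii y_E$ otherwise. The real number $y_E$ is $-e_1l_{\alpha'}+e_2(a_\alpha+1)$ or $e_1(l_{\alpha'}+1)-e_2a_\alpha$. For $\alpha=\alpha'$ the arm and the leg are non-negative. Hence $|E|\ge\delta$ in all cases.

We smear each $y_E$ to $y_E-ue_1-ve_2$, with $u,v$ uniform in $[0,1]$. Let $\gamma(y)$ be the sum of the resulting $4n$ probability densities, and let $I=\int\gamma(y)\log|y|\,dy$. A smeared point has modulus at most $|E|+K$, so
\begin{equation}\label{smear}
\log|D_Y|\ge I-\mathcal E_Y,\qquad \mathcal E_Y=\sum_E\log\big(1+K/|E|\big)\le4n\Lambda .
\end{equation}
Moreover $\mathcal E_Y=o(n)$ uniformly in $Y$, at fixed $\beta$ and $P$ (compare Lemma 2.3 of \cite{LF}). Indeed, each kind of $y_E$ is monotone along the rows and along the columns of $Y_\alpha$, with steps of at least $1/\kappa$. Every box lies in one of the first $\sqrt n$ rows or the first $\sqrt n$ columns. For fixed $L$, therefore, only $O(\sqrt n)$ factors have $|E|\le L$. The others contribute at most $4nK/L$, and $L$ is arbitrary.

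The integral $I$ is a hook integral of the kind used in \cite{hook}. Let $g(y)$ be the sum, over all boxes of $Y$, of the densities of $(i-1+u)e_1+(j-1+v)e_2$. Then
\begin{equation}\label{g}
\int g=n,\qquad 0\le g\le2\sqrt n .
\end{equation}
For the upper bound, draw each diagram with boxes of sides $|e_1|$ and $|e_2|$, which have unit area. Its contribution to $g(y)$ is the horizontal extent of a diagonal section, and the diagram contains a square of that side.

Put $q_1=e^{\ii ke_1}$, $q_2=e^{\ii ke_2}$ and $A=\sum q_1^{i-1}q_2^{j-1}$, summed over all boxes of $Y$. The character formula for the instanton weights (see the proof of Theorem 2.11 in \cite{NY}) reads
\[
\sum_Ee^{\ii ky_E}=2q_1q_2A+2\bar A-(1-q_1)(1-q_2)|A|^2 .
\]
Since $e_1e_2=-1$, the average of $e^{\ii k(ue_1+ve_2)}$ is $S=(1-q_1)(1-q_2)/k^2$, and $q_1q_2\bar S=S$. The Fourier transform of $g$ is $\hat g=SA$. Multiplying the character formula by $\bar S$ gives
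\[
\hat\gamma=4\re\hat g-k^2|\hat g|^2 .
\]
Both densities are bounded with compact support. We may thus integrate $\log|y|=\int_0^\infty(e^{-k}-\cos ky)\,dk/k$ against them, and obtain
\begin{equation}\label{energy}
I=4\int g(y)\log|y|\,dy+\int_0^\infty k\,|\hat g(k)|^2\,dk .
\end{equation}

To bound the last term we use $|\hat g|^2\ge2\phi\re\hat g-\phi^2$, with $\phi(k)=2(1-J_0(Rk))/k^2$ and $R=\sqrt{2n}$. The Mellin transforms of the Bessel function $J_0$ and of $J_0^2$ give $\int_0^\infty(1-J_0(k))^2k^{-3}dk=1/4$, so that $\int_0^\infty k\phi^2dk=2n$. The integral for $\log|y|$ gives
\[
\log|y|+\int_0^\infty\big(1-J_0(Rk)\big)\cos ky\,\frac{dk}k=\frac1\pi\int_0^\pi\log|y-R\cos\theta|\,d\theta .
\]
The right side is $\log(R/2)$ for $|y|\le R$, and $\log\frac12\big(|y|+\sqrt{y^2-R^2}\big)$ otherwise. Therefore
\begin{equation}\label{Ibound}
I\ge4\int g(y)\log\frac{\max(R,|y|)}2\,dy-2n\ \ge\ 2n\log\frac{n}{2e}.
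\end{equation}

The numerator obeys $\log|N_Y|\le4\int g\log(|y|+K+M)\,dy$. Combining this with (\ref{Ibound}), or with (\ref{energy}) after dropping its last term, we get
\begin{align}
\log|N_Y|-I&\le4n\log\big[2(1+K)(1+M/\sqrt n)\big]+2n,\label{N1}\\
\log|N_Y|-I&\le4\int g(y)\log\Big(1+\frac{K+M}{|y|}\Big)dy .\label{N2}
\end{align}
At fixed $M$ the last integral is $o(n)$ uniformly in $Y$. This follows from (\ref{g}): the part $|y|\le L$ is $O(\sqrt n)$, and the rest is at most $n(K+M)/L$.

Now define, for $n\ge1$,
\[
U_n=\frac1n\log\frac{(n!)^2|B_n|}{4^n},\qquad U_n'=\frac1n\log|T_n|-4\log\Big(1+\frac M{\sqrt n}\Big).
\]
We sum over $Y$ and use (\ref{smear}), (\ref{Ibound})--(\ref{N2}) and Stirling's formula. For imaginary $b$ and $\re P\ne0$ the result is
\begin{equation}\label{axis}
U_n,\,U_n'\le C\Lambda,\qquad \limsup_{n\to\infty}U_n\le0,\qquad \limsup_{n\to\infty}U_n'\le0 .
\end{equation}
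Here $C$ is an absolute constant, and the last limit is taken at fixed $m_f$. For $c=1$ we have $\beta=1$ and all $y_E$ are integers. The same proof then works for every non-degenerate $h$, with $\delta=\min(\frac12,\operatorname{dist}(2P,\ii\mathbb Z))$.

It remains to treat $c\notin(-\infty,1]$, for which we can take $\re b>0$. Let $X_n(b,P)$ stand for $B_n$ or $T_n$, with the $m_f$ held fixed. It is even in $P$. We need the familiar fact \cite{Zam} that its poles are simple, in the form
\begin{equation}\label{poles}
X_n(b,P)\prod_{rs\le n}(\rho_{rs}^2-4P^2)\quad\text{is a polynomial in }P,\ b,\ b^{-1},\ m_f .
\end{equation}
To see this, recall that $X_n$ is linear, with polynomial coefficients, in the entries of the inverse Gram matrices at levels $n'\le n$. The Kac determinant at level $n'$ is a constant times $\prod_{rs\le n'}(\rho_{rs}^2-4P^2)^{d_{rs}}$, where $d_{rs}$ is the number of partitions of $n'-rs$. Its linear factors $\rho_{rs}\pm2P$ are distinct. Where one of them vanishes, the descendants of the singular vector give a kernel of dimension at least $d_{rs}$. So every cofactor vanishes there to order at least $d_{rs}-1$, which proves (\ref{poles}).

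Let $(b_0,P_0)$ correspond to the given $(c,h)$. Since $\re\rho_{rs}(b_0)\ge(r+s)\min(\re b_0,\re b_0^{-1})$, the points $\pm\rho_{rs}(b_0)/2$ have no finite accumulation point. Choose a closed disc centred at $P_0$ which contains none of them, and call its boundary $\Gamma$. Then
\begin{equation}\label{gap}
|\rho_{rs}(b_0)\pm2P|\ge c_0(r+s)\qquad(P\in\Gamma)
\end{equation}
for some $c_0>0$. Take $P\in\Gamma$ with $\re P\ne0$. Replacing $P$ by $-P$ if necessary, we may assume $\re P>0$. Consider
\[
H(b)=X_n(b,P)\prod_{rs\le n}\frac{\rho_{rs}(b)-2P}{\rho_{rs}(b)+2\bar P}.
\]
For $\re b>0$ we have $\re\rho_{rs}>0$, so by (\ref{poles}) the rational function $H$ has no pole in this half-plane. On the imaginary axis $\rho_{rs}$ is imaginary, so $|H|=|X_n|$ there. It follows that
\begin{equation}\label{poisson}
\log|H(b_0)|\le\int_{\mathbb R}\log|X_n(\ii\beta,P)|\,d\omega(\beta),\qquad d\omega=\frac{\re b_0}{\pi}\,\frac{d\beta}{|\ii\beta-b_0|^2}.
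\end{equation}
This inequality is checked on the linear factors of $H$: the Poisson integral of $\log|\ii\beta-a|$ equals $\log|b_0-a|$ if $\re a\le0$, and exceeds it if $\re a>0$. By (\ref{gap}), the product inserted in $H$ costs little:
\[
\log|X_n(b_0,P)|\le\log|H(b_0)|+\sum_{rs\le n}\frac{4|P|}{c_0(r+s)}=\log|H(b_0)|+O\big(\sqrt n\log 2n\big).
\]
Finally, $X_n(b_0,P)$ is holomorphic in the disc, so $\log|X_n(b_0,P_0)|$ is at most the average of $\log|X_n(b_0,P)|$ over $\Gamma$. Denoting this average by $\langle\cdot\rangle_\Gamma$, we have
\begin{equation}\label{transport}
U_n(b_0,P_0)\le\Big\langle\int U_n(\ii\beta,P)\,d\omega(\beta)\Big\rangle_\Gamma+O\Big(\frac{\log 2n}{\sqrt n}\Big).
\end{equation}
The same holds for $U_n'$, with an error that does not depend on the $m_f$.

The function $\Lambda$ grows only logarithmically at $\beta=0$, at $\beta=\infty$ and at the at most two points of $\Gamma$ where $\re P=0$. It is therefore integrable in (\ref{transport}). By (\ref{axis}) and Fatou's lemma, $U_n$ and $U_n'$ at $(b_0,P_0)$ are bounded above, uniformly in the $m_f$, and have non-positive upper limits.

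We have proved the following for every $c\notin(-\infty,1)$ and every non-degenerate $h$. The block $Z_{c,h}$ is entire, and
\begin{equation}\label{upper}
\boxed{\;|B_n|\le\frac{4^n\,e^{o(n)}}{(n!)^2},\qquad \log|Z_{c,h}(q)|\le\big(4+o(1)\big)\sqrt{|q|}\quad(|q|\to\infty).\;}
\end{equation}
The second bound follows from the first because $\sum_n a^{2n}/(n!)^2\le e^{2a}$ for $a\ge0$. For arbitrary external weights,
\begin{equation}\label{disc}
\boxed{\;\mathcal F(\zeta)\ \text{converges for }|\zeta|<1,\qquad |T_n|\le C_1^{\,n}\big(1+M/\sqrt n\big)^{4n},\;}
\end{equation}
where $C_1$ depends only on $c$ and $h$.

We can now compare with BCFT at non-zero rapidity. By the method of images \cite{Cardy}, a boundary family of weight $h$ contributes to the relativistic two-point function a multiple of
\[
\mathcal G_h=\frac{\zeta^h\,\mathcal F(\zeta)}{(z_1-\bar z_1)^{\Delta_1}(z_2-\bar z_2)^{\Delta_2}}
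\Big(\frac{\bar z_1-\bar z_2}{z_1-\bar z_2}\Big)^{h_1-\bar h_1}\Big(\frac{z_1-\bar z_2}{z_1-z_2}\Big)^{h_2-\bar h_2},
\]
where
\[
\zeta=\frac{(z_1-\bar z_1)(z_2-\bar z_2)}{(z_1-z_2)(\bar z_1-\bar z_2)}=4\epsilon^2\eta+O(\epsilon^4).
\]
Insert the weights (\ref{weights}). The last two factors of $\mathcal G_h$ tend to $e^{2\xi_1x_1/\tau}$ and $e^{-2\xi_2x_2/\tau}$. We also have
\[
M=O(\epsilon^{-1/2}),\qquad \nu=O(\epsilon^{-1}),\qquad m_1m_2m_3m_4=-\xi_1\xi_2/\epsilon^2,
\]
so $(1-\zeta)^\nu\to1$. By (\ref{agt}), $T_n$ equals $(m_1m_2m_3m_4)^nB_n$ plus terms of degree less than $4n$ in the $m_f$. Hence $\zeta^nT_n\to(-4\xi_1\xi_2\eta)^nB_n$ for each $n$.

The limit can be exchanged with the sum over $n$. Indeed $|\zeta|M^4$ stays bounded, so (\ref{disc}) gives
\[
|\zeta^nT_n|\le\big[8C_1|\zeta|\,(1+M^4/n^2)\big]^n\le2^{-n}
\]
for all $n\ge n_0$ and all small $\epsilon$, with $n_0$ independent of $\epsilon$. We conclude that, uniformly on compact subsets of $\tau,x_1,x_2>0$,
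\begin{equation}\label{limit}
\lim_{\epsilon\to0}(2\epsilon)^{\Delta_1+\Delta_2-2h}\,\mathcal G_h
=\frac{e^{2(\xi_1x_1-\xi_2x_2)/\tau}}{x_1^{\Delta_1}x_2^{\Delta_2}}\;\eta^h\,Z_{c,h}(-4\xi_1\xi_2\eta).
\end{equation}
This is the corresponding term of (\ref{main}). The limit $\tau^{-2\Delta}$ found in \cite{SK2} is the case $\xi_i=0$, $h=\Delta_1=\Delta_2$.

\section{Unitary theories}

Suppose that the module is unitary, with $L_n^\dagger=L_{-n}$, and non-degenerate. All unitary modules with $c<1$ are degenerate, so $c\ge1$ and section 4 applies. We show that the constant $4$ in (\ref{upper}) is attained.

For $\lambda>0$ we have $\|W(\lambda)\|^2=Z_{c,h}(\lambda^2)$. By (\ref{upper}), $W(\lambda)$ lies in the domain of every power of $L_0$. Its normalized expectation values are
\[
\langle L_0\rangle=h+\tfrac12\lambda\,\partial_\lambda\log Z_{c,h}(\lambda^2),\qquad\langle L_{\pm1}\rangle=\lambda,\qquad\langle L_k\rangle=0\quad(|k|\ge2).
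\]
Given $0<a<1$, choose a strictly positive trigonometric polynomial $f=\sum f_ke^{\ii k\theta}$ with $f_0=1$ and $f_{\pm1}=-a$. A convex combination of $1$ and a Fej\'er kernel centred at $\theta=\pi$ will do. A diffeomorphism of the circle takes $f\partial_\theta$ to a positive multiple of $\partial_\theta$, and it acts unitarily on the module \cite{GW}. So $\sum f_kL_k$ is unitarily equivalent to a positive multiple of $L_0$, plus $c$ times a Schwarzian integral. This gives the energy inequality \cite{FH}
\[
\sum_kf_kL_k\ge-c\,C_a ,
\]
where $C_a\ge0$ depends only on $f$. In the state $W(\lambda)$ it reads
\[
\tfrac12\lambda\,\partial_\lambda\log Z_{c,h}(\lambda^2)\ge2a\lambda-h-cC_a .
\]
We integrate from $\lambda_0=c+h$ and use $Z_{c,h}\ge1$. For $\lambda\ge\lambda_0$ this yields
\begin{equation}\label{lower}
\log Z_{c,h}(\lambda^2)\ge4a(\lambda-\lambda_0)-2(h+cC_a)\log(\lambda/\lambda_0).
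\end{equation}
Since $a$ can be arbitrarily close to $1$, Eqs.~(\ref{upper}) and (\ref{lower}) give
\begin{equation}\label{exact}
\boxed{\;\lim_{q\to+\infty}\frac{\log Z_{c,h}(q)}{\sqrt q}=4\;}
\end{equation}
for every non-degenerate unitary module.

The twisted free boson, with $c=1$ and $h=1/16$, gives an independent check. The coherent state in which the lowest oscillator $a_{1/2}$ equals $\sqrt{2\lambda}$ has $L_1=\lambda$ and $L_k=0$ for $k\ge2$. Its even part has squared norm $\cosh4\lambda$. Projecting on the module of the ground state gives $B_n\le16^n/(2n)!$, which has the rate in (\ref{upper}). Eq.~(\ref{first}) shows equality for $n\le2$.

Eq.~(\ref{exact}) restricts the fields of a unitary theory. For $|z|<1$ and $d=1-|z|^2$, the $SL(2)$ identity
\[
e^{\bar zL_1}e^{zL_{-1}}=e^{zL_{-1}/d}\,d^{-2L_0}\,e^{\bar zL_1/d}
\]
gives $\|e^{zL_{-1}}v\|=\|d^{-L_0}e^{\bar zL_1/d}v\|$ for vectors $v$ of finite level. Here $\bar z$ is the complex conjugate. By (\ref{upper}) and dominated convergence this extends to $v=W(\lambda)$, for any complex $\lambda$:
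\begin{equation}\label{norm}
\|e^{zL_{-1}}W(\lambda)\|^2=d^{-2h}\,e^{2\re(\bar z\lambda)/d}\,Z_{c,h}\big(|\lambda|^2/d^2\big).
\end{equation}

Real time is related to radial quantization by a M\"obius map $z(t)$ from the upper half-plane to the unit disc. By (\ref{finite}), the real-time state $\cO(t+\ii\sigma,x)|0\rangle$ equals $e^{zL_{-1}}\Psi(z'x)$, up to a factor with a finite non-zero limit as $\sigma\to0^+$. In (\ref{norm}) we must then put $\lambda=-2\xi xz'$. Since $|z'|/d=1/(2\sigma)$, we have $|\lambda|/d=|\xi|x/\sigma$.

Let $\xi\ne0$ and $\cO|0\rangle\neq0$. Then some $\mu_p$ in (\ref{boe}) is non-zero, and its weight is non-degenerate. Different modules are orthogonal, so this one term bounds the norm from below. The exponential in (\ref{norm}) is at least $e^{-2|\xi|x/\sigma}$, and by (\ref{exact}) the block is $e^{(4+o(1))|\xi|x/\sigma}$. Therefore
\begin{equation}\label{nogo}
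\big\|\cO(t+\ii\sigma,x)|0\rangle\big\|\ge\exp\Big[\big(1-o(1)\big)\frac{|\xi|\,x}{\sigma}\Big]\qquad(\sigma\to0^+).
\end{equation}
A vector-valued tempered distribution of positive energy grows at most like a power of $1/\sigma$. So \emph{in a unitary BGCA theory, a primary field which acts non-trivially on the vacuum and is a tempered distribution in time at some fixed $x>0$ must have $\xi=0$}. This covers complex $\xi$. The $SL(2)$ block has $2$ in place of $4$, so for imaginary $\xi$ of one sign the global symmetry would give no obstruction.

\section{Holographic description}

The AdS/BCFT geometry is foliated by $AdS_2$ slices \cite{Tak}, and each Kaluza--Klein mode of a probe field corresponds to one boundary operator \cite{ADFK}. At the conformal boundary, the radial coordinate $r$ of a slice is the distance to the wall. We model a mode of a field of spin $-s$ by a scalar on $AdS_2$ in a constant electric field:
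\begin{equation}
\big[r^2(\partial_r^2-\partial_t^2)+2s\,r\partial_t\big]\varphi=h(h-1)\varphi .
\end{equation}
The non-relativistic limit is $r=\epsilon x$, $s=\xi/\epsilon$. This is the large-charge limit that Kitaev and Suh, and Yang, used in two-dimensional gravity \cite{JT}. It gives
\begin{equation}
\big(x^2\partial_x^2+2\xi x\,\partial_t\big)\varphi=h(h-1)\varphi .
\end{equation}
The series solution that starts with $x^h\psi(t)$ is $\varphi=x^h\,{}_0F_1(2h;-2\xi x\partial_t)\,\psi(t)$.

Take $\langle\psi(t_1)\psi(t_2)\rangle=\tau^{-2h}$, and put $u=2\xi_1x_1/\tau$, $v=-2\xi_2x_2/\tau$. Then
\begin{equation}\label{grav}
\langle\varphi_1\varphi_2\rangle=\eta^h\sum_{m,n\ge0}\frac{(2h)_{m+n}\,u^mv^n}{m!\,n!\,(2h)_m(2h)_n}
=\eta^h\,e^{u+v}\,{}_0F_1(2h;-4\xi_1\xi_2\eta).
\end{equation}
The second equality is the Chu--Vandermonde identity for the coefficient of $u^mv^n$.

As $c\to\infty$ at fixed $h$, only the descendants $L_{-1}^n|h\rangle$ contribute to a block \cite{Zam}, so $B_n\to1/(n!\,(2h)_n)$. With $\cO=x^{-\Delta}\varphi$, Eq.~(\ref{grav}) therefore agrees order by order with the large $c$ limit of a term of (\ref{main}). It includes the dependence on $x_i$ and $\xi_i$ that is absent from the gravity result of \cite{SK2}.

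The agreement is not uniform in $q$. For $h\ge1/4$ and $q>0$ we have ${}_0F_1(2h;q)\le\cosh2\sqrt q$. On the other hand, Eq.~(\ref{lower}) with $a=7/8$ gives an absolute constant $C_2$ such that, for all $c>1$ and $h>0$,
\begin{equation}
Z_{c,h}(q)\ge e^{3\sqrt q}\qquad\text{whenever}\qquad\sqrt q\ge C_2\,(c+h).
\end{equation}
In this region the probe approximation is too small by an exponential factor, however large $c$ is.

\section{Conclusion}

The global part of the BGCA fixes the $N$-point function up to a function of $2N-3$ variables, Eq.~(\ref{Npt}). For $N=2$ the full algebra reduces this function to the boundary spectrum and the bulk-boundary constants, Eq.~(\ref{main}). For $c\notin(-\infty,1)$ and non-degenerate $h$, the blocks are entire, obey (\ref{upper}), and are non-relativistic limits (\ref{limit}) of BCFT blocks that converge in the whole unit disc. In unitary modules their growth rate is exactly (\ref{exact}), which excludes tempered fields of non-zero rapidity.

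We have not treated convergence for $c<1$ with real $h\ge(c-1)/24$, where degenerate weights can accumulate, nor the Virasoro blocks for $N\ge3$. Our gravity calculation is a probe calculation. A bulk derivation of the rate (\ref{exact}) would have to go beyond it.

\end{document}
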